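\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\divf}{\mathrm{div}_f}
\newcommand{\db}{\bar\partial}
\newcommand{\dm}{\,e^{-f}d\mu_g}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Stability of the blowdown shrinker via Dolbeault cohomology]{Linear stability of the blowdown Ricci shrinker via Dolbeault cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Naff and Ozuch that the four-dimensional blowdown soliton of Feldman-Ilmanen-Knopf is strictly linearly stable. It requires no harmonic analysis on $\mathbb{S}^3$, no Sturm-Liouville theory and no computer assistance.

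We show that a divergence-free eigentensor of the weighted Lichnerowicz Laplacian with nonnegative eigenvalue is made of $\db$-harmonic forms. The curvature enters this step through the bounds $-\frac14 g<\Ric\leq\frac12 g$. The Dolbeault cohomology of the blow-up of $\C^2$ then leaves room for the Ricci tensor alone.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite-time singularities of Hamilton's Ricci flow \cite{ham82} are modeled on shrinking Ricci solitons, the critical points of Perelman's entropy $\nu$ \cite{per02}. In dimension $3$ these solitons are classified. In dimension $4$ they are not, and attention has turned to the stable ones, since only those should survive a perturbation of the initial metric. Cao, Hamilton and Ilmanen \cite{chi04} proposed the sign of the second variation of $\nu$ as a test for stability.

Naff and Ozuch \cite{no25a} proved that the blowdown soliton of Feldman, Ilmanen and Knopf \cite{fik} passes this test. In this article, we derive their theorem from two bounds on the Ricci curvature of the soliton and two cohomology groups of the underlying complex surface.

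\subsection{Background and motivation}

\subsubsection{The blowdown soliton}

The blowdown, or FIK, soliton $(M,g,f)$ is a complete, asymptotically conical K\"ahler metric on the blow-up $M$ of $\C^2$ at the origin, with
\begin{equation}\label{eq:soliton}
\Ric+\nabla^2f=\tfrac12 g .
\end{equation}
It describes the contraction of a $(-1)$-curve along K\"ahler-Ricci flow \cite{max14}. Its stability is governed by the weighted Lichnerowicz Laplacian $L_f=\Delta_f+2R$, which has nine independent eigentensors with nonnegative eigenvalue.

The proof in \cite{no25a} expands the ten components of a deformation in Wigner functions on $\mathbb{S}^3$. It then treats the radial, low and high frequencies by different methods, which include Sturm-Liouville comparisons and computer-assisted sign checks. To our knowledge it has been the only proof. It supplies the spectral input for the recent dynamical stability theorem of Kim and Ozuch \cite{ko26}.

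\subsubsection{Earlier work on stability of K\"ahler solitons}

On a K\"ahler-Einstein manifold, Koiso \cite{koi83} identified the Lichnerowicz Laplacian, up to constants, with a Hodge Laplacian on $J$-invariant tensors and with a Dolbeault Laplacian on $J$-anti-invariant tensors; see also \cite{dww07}. For compact K\"ahler shrinkers, this point of view was developed by Tian-Zhu \cite{tz08}, Hall-Murphy \cite{hm11,hm13} and Pali \cite{pali}.

The noncompact results closest to ours are those of Naff-Ozuch \cite{no25b} and Lavoyer-Thompson \cite{lt26}. They use Weitzenb\"ock formulae of this kind to prove that steady and expanding K\"ahler solitons are stable, and \cite{no25b} also shows that the BCCD shrinker is unstable. Our formulae \eqref{eq:LA} and \eqref{eq:LI} are a rewriting of theirs. On a shrinker these formulae do not by themselves give a sign, since $L_f\Ric=\Ric$. The contribution of this article is the argument that leads from them to stability.

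\subsection{Statement of the main results}

Let $L^2_f=L^2(e^{-f}d\mu_g)$, with norm $\|\cdot\|$, and let $H^1_f$ be the space of tensors $h$ with $h,\nabla h\in L^2_f$. For a symmetric $2$-tensor $h$, let $h^\perp$ be its $L^2_f$-projection onto the orthogonal complement of $\Ric$ and of the Lie derivatives $\cL_Yg$, $Y\in C^\infty_0$. The second variation $\delta^2\nu_g$ is recalled in \eqref{eq:second-variation}.

\begin{theorem}[Naff-Ozuch \cite{no25a}]\label{thm:main}
On the $4$-dimensional FIK soliton, there is $\varepsilon>0$ such that every symmetric $2$-tensor $h\in H^1_f$ satisfies
\[
\delta^2\nu_g(h)\leq-\varepsilon\,\|h^\perp\|^2 .
\]
In particular, $\delta^2\nu_g$ is nonpositive, and it is strictly negative on nonzero deformations orthogonal to $\Ric$ and to the action of the diffeomorphism group.
\end{theorem}

A standard gauge-fixing argument reduces this to the following statement.

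\begin{theorem}\label{thm:spectral}
Let $h\in H^1_f$ be a symmetric $2$-tensor on the FIK soliton with $\divf h=0$ and $L_fh=\lambda h$ for some $\lambda\geq0$. Then $h$ is a constant multiple of $\Ric$.
\end{theorem}

The method also recovers the list of nonnegative eigenvalues found in \cite{no25a}. This list is not used in the proof of either theorem.

\begin{corollary}\label{cor:nine}
The nonnegative eigenvalues of $L_f$ are $1$, $1-\frac1{\sqrt2}$ and $0$. Their eigenspaces have dimensions $1$, $4$ and $4$. They are spanned, respectively, by $\Ric$, by the Hessians of the real linear functions on $\C^2$, and by the tensors $\cL_Yg$ with $Y\in\mathfrak{gl}(2,\C)$.
\end{corollary}

\subsection{Strategy of proof}

\subsubsection{Differentiating the eigentensor}

We view the components $h_{\bar j\bar k}$ and $h_{\bar jk}$ of $h$ as $(0,1)$-forms $h^A$ and $h^I$ with values in $T^{1,0}M$ and in $\Lambda^{1,0}$. Instead of estimating $h$, we estimate $\db h^A$ and $\db h^I$. On a complex surface these are $(0,q)$-forms of top degree, and in top degree the Bochner-Kodaira formula involves only the Ricci curvature. The bound $\Ric>-\frac14g$ gives $\db h^A=0$. The bound $\Ric\leq\frac12g$ gives $\db h^I=0$, provided the weight of $h$ under the Killing field $J\nabla f$ is nonnegative. Complex conjugation reverses this weight.

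\subsubsection{Decoupling the gauge condition}

The equation $\divf h=0$ couples the $J$-invariant and $J$-anti-invariant parts of $h$. We show that for our eigentensors each part is divergence-free on its own. The forms above are then harmonic.

\subsubsection{Counting harmonic forms}

Weighted harmonic forms inject into ordinary Dolbeault cohomology, because a smooth primitive with a given weight is automatically in $L^2_f$. Finally, $H^1(M,T^{1,0}M)=0$, and $H^1(M,\Lambda^{1,0})$ is spanned by the class of $\Ric$.

\subsection{Organization of the article}

Section \ref{sec:setup} presents the soliton and reduces Theorem \ref{thm:main} to Theorem \ref{thm:spectral}. Section \ref{sec:dolbeault} relates $L_f$ to the Dolbeault complex, and Section \ref{sec:harmonic} proves Theorem \ref{thm:spectral} and Corollary \ref{cor:nine}. The two explicit computations on $M$ are in Appendix \ref{app}. Besides textbook results, we quote only the existence of the soliton, the second variation formula, and the pointwise identities \eqref{eq:id-ric}--\eqref{eq:id-grad}.

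\section{The blowdown soliton metric and the linear stability problem}\label{sec:setup}

\subsection{The blowdown Ricci shrinking soliton}

Let $\Sigma\subset M$ be the exceptional curve, so that $M\setminus\Sigma=\C^2\setminus\{0\}$, and let $t=\log|z|^2$. Set $c_0=\sqrt2-1$ and
\[
\varphi(x)=\frac{(x-1)(x+c_0)}{\sqrt2\,x}=\frac{x}{\sqrt2}-c_0-\frac{c_0}{\sqrt2\,x}.
\]
Let $x=x(t)\in(1,\infty)$ solve $dx/dt=\varphi(x)$. The K\"ahler form and the potential of the FIK soliton are
\begin{equation}\label{eq:metric}
\omega=2\sqrt{-1}\,\big(x\,\partial\db t+\varphi\,\partial t\wedge\db t\big),\qquad f=\sqrt2\,(x-1)-\log(2c_0).
\end{equation}
They extend smoothly across $\Sigma=\{x=1\}$ \cite{fik}. With $x=r^2$, this is the parametrization used in \cite{no25a}. The next two lemmas, proved in Appendix \ref{app}, collect the properties of $M$ that we need.

\begin{lemma}\label{lem:geometry}
On the FIK soliton:
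\begin{enumerate}
\item $\nabla f=Z+\bar Z$ with $Z=\frac1{\sqrt2}(z_1\partial_{z_1}+z_2\partial_{z_2})$, and $|\nabla f|^2=2\varphi\to\infty$ at infinity;
\item the eigenvalues of $\Ric$ are $-\frac{c_0}{2x^2}$ and $\frac{c_0}{\sqrt2\,x}+\frac{c_0}{2x^2}$, each with multiplicity two;
\item $|\nabla^k\Rm|=O(x^{-1-k/2})$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

Since $c_0<\frac12$ and $c_0(\sqrt2+1)=1$, item (2) gives the key bounds
\begin{equation}\label{eq:ricci-bounds}
\Ric>-\tfrac14g\ \text{ on } M,\qquad\qquad \Ric<\tfrac12g\ \text{ on } M\setminus\Sigma .
\end{equation}
It also gives $\scal=\sqrt2c_0/x>0$, so that $\Delta f=2-\scal\leq2$. Moreover $\Ric$ is invertible, so $M$ has no nonzero parallel vector field.

\begin{lemma}\label{lem:cohomology}
The Dolbeault cohomology of $M$, with no condition at infinity, satisfies
\[
H^1(M,T^{1,0}M)=0,\qquad \dim_\C H^1(M,\Lambda^{1,0})\leq1 .
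\]
\end{lemma}

\subsection{Setup for the stability of the blowdown soliton}

We write $(\cdot,\cdot)$ for the inner product of $L^2_f$, and we identify vector fields with $1$-forms. Let $\Delta_f=\Delta-\nabla_{\nabla f}$ and $\divf=e^f\,\mathrm{div}\,e^{-f}$. The adjoint of $\divf$ on symmetric $2$-tensors is $\divf^*Y=-\frac12\cL_Yg$. With $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ and an orthonormal frame $(\epsilon_a)$, we set
\begin{equation}\label{eq:def-L}
L_fh=\Delta_fh+2R(h),\qquad R(h)(U,V)=\sum_a h\big(\epsilon_a,R(\epsilon_a,U)V\big).
\end{equation}
The following pointwise identities hold on every solution of \eqref{eq:soliton}, for all vector fields $Y$ and functions $u$; see \cite{cz12,cz24,cm25}:
\begin{align}
L_f\Ric&=\Ric, & \divf\Ric&=0,\label{eq:id-ric}\\
L_f\,\divf^*Y&=\divf^*(\Delta_f+\tfrac12)Y, & \divf\,\cL_Yg&=(\Delta_f+\tfrac12)Y+\nabla\,\divf Y,\label{eq:id-lie}\\
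\Delta_f\nabla u&=\nabla(\Delta_f+\tfrac12)u, & \divf\,\Delta_fY&=(\Delta_f+\tfrac12)\,\divf Y.\label{eq:id-grad}
\end{align}

\subsubsection{Weighted spaces}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_n=\chi(x/n)$. Since $|\nabla x|^2=\varphi\leq x$, we have $\sup|\nabla\chi_n|\to0$. In particular $C^\infty_0$ is dense in $H^1_f$.

The next lemma is a variant of an inequality from \cite{cm25}. It is important later that $u$ is not assumed to be in $L^2_f$.

\begin{lemma}\label{lem:hardy}
Let $u$ be a smooth tensor with $|\nabla_{\nabla f}u|\leq|\nabla f|\,w+C|u|$, where $w\in L^2_f$ and $C\geq0$ is a constant. Then $u\in L^2_f$, and
\[
\big\|\,|\nabla f|\,u\big\|^2\leq4\|w\|^2+4(C+1)\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Integrate $\divf(\chi_n|u|^2\nabla f)$ over $M$. As $\langle\nabla\chi_n,\nabla f\rangle\leq0$ and $\Delta f\leq2$, we get
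\begin{align*}
\int_M\chi_n|\nabla f|^2|u|^2\dm&\leq\int_M\chi_n\big(2|u|\,|\nabla_{\nabla f}u|+2|u|^2\big)\dm\\
&\leq\int_M\chi_n\big(\tfrac12|\nabla f|^2|u|^2+2w^2+2(C+1)|u|^2\big)\dm .
\end{align*}
Hence $\int_M\chi_n\big(|\nabla f|^2-4(C+1)\big)|u|^2\dm\leq4\|w\|^2$. The factor in parentheses exceeds $1$ outside a compact set, so both claims follow by monotone convergence.
\end{proof}

Taking $w=|\nabla u|$ and $C=0$, we see that multiplication by $\nabla f$ is bounded from $H^1_f$ to $L^2_f$. Since $|\nabla f|\to\infty$, Rellich's theorem shows that $H^1_f\hookrightarrow L^2_f$ is compact. Thus $\Delta_f$ and $L_f$ have orthonormal bases of eigentensors, with eigenvalues tending to $-\infty$. The expansion of an element of the form domain $H^1_f$ in such a basis converges in $H^1_f$.

Let $\cS$ be the space of smooth tensors $u$ with $\nabla^ku\in L^2_f$ for all $k\geq0$. It contains $\Ric$. It is preserved by $\nabla$ and by multiplication by $\Rm$ or $\nabla f$, hence by every differential operator used below. By the density of $C^\infty_0$ in $H^1_f$, we may integrate by parts freely in $\cS$.

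\begin{lemma}\label{lem:regularity}
Every eigentensor $u\in L^2_f$ of $\Delta_f$ or $L_f$ belongs to $\cS$.
\end{lemma}

\begin{proof}
By ellipticity, $u$ is smooth. If $v$ is smooth and $v,\Delta_fv\in L^2_f$, then pairing $\Delta_fv$ with $\chi_n^2v$ gives
\[
\|\chi_n\nabla v\|^2\leq2\|v\|\,\|\Delta_fv\|+4\big\|\,|\nabla\chi_n|\,v\big\|^2,
\]
so $\nabla v\in L^2_f$. By Lemma \ref{lem:geometry}, the commutator
\[
[\Delta_f,\nabla]v=\tfrac12\nabla v+\Rm*\nabla v+(\nabla\Rm+\Rm*\nabla f)*v
\]
has coefficients that are bounded with all their derivatives. So $\Delta_f\nabla^ku$ is a combination of $u,\dots,\nabla^ku$ with bounded coefficients, and we conclude by induction on $k$.
\end{proof}

\subsubsection{The second variation of Perelman's entropy}

If a function $u\in H^1_f$ solves $(\Delta_f+\frac12)u=0$, then $\Delta_f\nabla u=0$ by \eqref{eq:id-grad}. So $\nabla u$ is parallel, and $u=0$. By the Fredholm alternative, for each $h\in H^1_f$ the equation
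\[
(\Delta_f+\tfrac12)v_h=\divf\divf h
\]
has a unique weak solution $v_h\in H^1_f$, which depends continuously on $h$. Let $\sigma=\int_M\scal\dm$. The second variation of $\nu$ \cite{chi04,cz12}, in the form used in \cite{no25a} for $h\in H^1_f$, is $\delta^2\nu_g(h)=\frac1{16\pi^2}Q(h,h)$. Here $Q$ is the continuous symmetric bilinear form on $H^1_f$ with
\begin{equation}\label{eq:second-variation}
Q(h,h)=(R(h),h)-\tfrac12\|\nabla h\|^2+\|\divf h\|^2+\tfrac14\|v_h\|^2-\tfrac12\|\nabla v_h\|^2-\frac{(\Ric,h)^2}{\sigma}.
\end{equation}
If $k$ and $v_k$ lie in $\cS$, integration by parts gives $Q(k,h)=(N_fk,h)$ for all $h\in H^1_f$, where
\[
N_fk=\tfrac12L_fk+\divf^*\divf k+\tfrac12\nabla^2v_k-\frac{(\Ric,k)}{\sigma}\,\Ric .
\]

\subsubsection{Gauge-fixing}

The reduction to divergence-free tensors goes as in the compact case \cite{cz24}.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:spectral}]
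The first identity in \eqref{eq:id-lie} and its adjoint,
\begin{equation}\label{eq:id-div}
\divf L_f=(\Delta_f+\tfrac12)\,\divf,
\end{equation}
show that $\divf^*\divf$ commutes with $L_f$. It therefore acts as a symmetric operator on each eigenspace of $L_f$, a finite-dimensional subspace of $\cS$. The eigenspace is the orthogonal sum of the kernel and the image of this operator. So we can choose an orthonormal eigenbasis $(k_n)$, with $L_fk_n=\lambda_nk_n$, in which each element $k$ is of one of three types.
\begin{enumerate}
\item[(a)] $k$ is a multiple of $\Ric$. Then $v_k=0$. Integrating the trace of $L_f\Ric=\Ric$ gives $\sigma=2\|\Ric\|^2$, so $N_fk=0$.
\item[(b)] $k=\cL_Yg$ with $Y\in\cS$. Then $(\Ric,k)=0$, and \eqref{eq:id-lie} and \eqref{eq:id-grad} give $v_k=2\,\divf Y$. By \eqref{eq:id-lie},
\[
N_fk=-\divf^*(\Delta_f+\tfrac12)Y+\divf^*\big((\Delta_f+\tfrac12)Y+\nabla\,\divf Y\big)+\nabla^2\divf Y=0 .
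\]
\item[(c)] $\divf k=0$ and $(\Ric,k)=0$. Then $v_k=0$ and $N_fk=\frac12L_fk$.
\end{enumerate}
By Theorem \ref{thm:spectral}, the eigenvalues of type (c) are negative. As the spectrum is discrete, they are at most $-\lambda_*$ for some $\lambda_*>0$.

Now expand $h\in H^1_f$ as $h=\sum a_nk_n$. The sum of the terms of type (c) is $h^\perp$. Since the series converges in $H^1_f$,
\[
Q(h,h)=\sum_na_n\,(N_fk_n,h)=\tfrac12\sum_{\text{type (c)}}\lambda_na_n^2\leq-\tfrac12\lambda_*\|h^\perp\|^2 .\qedhere
\]
\end{proof}

\section{The operator $L_f$ in the Dolbeault complex}\label{sec:dolbeault}

\subsection{Conventions}

From now on tensors are complex-valued and $(\cdot,\cdot)$ is Hermitian. Indices refer to a local frame $e_1,e_2$ of $T^{1,0}M$ with $g(e_i,\bar e_j)=\delta_{ij}$, and repeated indices are summed. Thus $\Delta=\nabla_i\nabla_{\bar i}+\nabla_{\bar i}\nabla_i$ and $Z=f_{\bar i}e_i$. The soliton equation reads $\Ric_{i\bar j}+f_{i\bar j}=\frac12\delta_{ij}$ and $f_{ij}=0$. We set $D_i=\nabla_i-f_i$ and $D_{\bar i}=\nabla_{\bar i}-f_{\bar i}$, so that for any index $a$,
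\begin{equation}\label{eq:div}
(\divf h)_a=D_ih_{\bar ia}+D_{\bar i}h_{ia}.
\end{equation}

The flow of $J\nabla f$ is $\Phi_s(z)=e^{\sqrt{-1}s/\sqrt2}z$. This is a circle action which preserves $g$, $J$ and $f$. Hence
\[
K:=-\sqrt{-1}\,\cL_{J\nabla f}=\cL_Z-\cL_{\bar Z}
\]
commutes with all of our operators. We say that $u$ has \emph{weight} $m$ if $Ku=mu$; then $\bar u$ has weight $-m$. The \emph{Fourier component} of weight $m\in\frac1{\sqrt2}\mathbb{Z}$ of a tensor $u$ is the average of $e^{-\sqrt{-1}ms}\Phi_s^*u$ over the circle.

Let $E$ be the trivial line bundle, $\Lambda^{1,0}$ or $\Lambda^{0,1}$, with its Levi-Civita connection and curvature $R^E$. Each of these is a holomorphic bundle, the last one through the isomorphism $\Lambda^{0,1}\cong T^{1,0}M$ given by $g$. On $E$-valued $(0,q)$-forms, let $\iota_j$ be the contraction of the form part with $\bar e_j$, and let $\varepsilon_j$ be the wedge product with the dual $(0,1)$-form. The Dolbeault operator, its $L^2_f$-adjoint and their Laplacian are
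\[
\db=\varepsilon_j\nabla_{\bar j},\qquad\db^*=-\iota_iD_i,\qquad\Box=\db\db^*+\db^*\db .
\]
The operator $\Box$ commutes with $\db$ and $\db^*$. For $\phi\in\cS$ we have $(\Box\phi,\phi)=\|\db\phi\|^2+\|\db^*\phi\|^2$, and we call $\phi$ \emph{harmonic} if $\db\phi=0$ and $\db^*\phi=0$. Note also that $-D_i\nabla_{\bar i}$ is a nonnegative operator on $\cS$.

A symmetric $2$-tensor $h$ defines two bundle-valued $(0,1)$-forms, with $\bar j$ as the form index:
\[
h^A=(h_{\bar j\bar k}),\ \text{ with values in }\Lambda^{0,1},\qquad\qquad h^I=(h_{\bar jk}),\ \text{ with values in }\Lambda^{1,0}.
\]
The remaining components $h_{jk}$ of $h$ are the conjugates of those of $(\bar h)^A$.

\subsection{The Weitzenb\"ock formulae}

The following is the weighted Bochner-Kodaira calculus, which has long been used on Fano manifolds and K\"ahler shrinkers \cite{fut88,tz08,pali,hz26}. We include the derivation because the constants matter.

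\begin{lemma}\label{lem:weitzenbock}
On covariant tensors with $p$ unbarred and $q$ barred indices,
\begin{equation}\label{eq:W1}
-2D_i\nabla_{\bar i}+K=-\Delta_f+\frac{p-q}2 .
\end{equation}
On $E$-valued $(0,q)$-forms,
\begin{equation}\label{eq:W2}
\Box=-D_i\nabla_{\bar i}+\frac q2+\varepsilon_j\iota_iR^E(e_i,\bar e_j).
\end{equation}
\end{lemma}

\begin{proof}
We have $2D_i\nabla_{\bar i}-\Delta_f=[\nabla_i,\nabla_{\bar i}]+\nabla_Z-\nabla_{\bar Z}$. The right-hand side is a derivation, equal to $K$ on functions. On $1$-forms,
\begin{align*}
[\nabla_i,\nabla_{\bar i}]\alpha_k&=-\Ric_{k\bar l}\,\alpha_l, & (\nabla_Z-\nabla_{\bar Z})\alpha_k&=(K\alpha)_k-f_{k\bar l}\,\alpha_l,\\
[\nabla_i,\nabla_{\bar i}]\alpha_{\bar k}&=\Ric_{l\bar k}\,\alpha_{\bar l}, & (\nabla_Z-\nabla_{\bar Z})\alpha_{\bar k}&=(K\alpha)_{\bar k}+f_{l\bar k}\,\alpha_{\bar l}.
\end{align*}
By the soliton equation, the derivation equals $K-\frac12$ on $\Lambda^{1,0}$ and $K+\frac12$ on $\Lambda^{0,1}$. This proves \eqref{eq:W1}.

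Next, $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$ gives
\[
\Box=-D_i\nabla_{\bar i}+\varepsilon_j\iota_i\big([\nabla_i,\nabla_{\bar j}]+f_{i\bar j}\big).
\]
The commutator is the sum of $R^E(e_i,\bar e_j)$ and the curvature of $\Lambda^{0,q}$. For $q=1$, the latter contributes $\varepsilon_j\iota_i\Ric_{i\bar j}$, by the K\"ahler symmetries. The same is true for $q=2$, where $\varepsilon_j\iota_i=\delta_{ij}$. Finally, $\varepsilon_j\iota_i(\Ric_{i\bar j}+f_{i\bar j})=\frac q2$.
\end{proof}

We use the following special cases. On scalar $(0,1)$-forms, \eqref{eq:W2} gives
\begin{equation}\label{eq:scalar}
\Box=-D_i\nabla_{\bar i}+\tfrac12\geq\tfrac12 .
\end{equation}
On $h^A$ and $h^I$, the curvature term in \eqref{eq:W2} is $-h(\bar e_i,R(e_i,\bar e_j)\,\cdot\,)$. By \eqref{eq:def-L} this equals $-R(h)(\bar e_j,\cdot\,)$, since $R(\bar e_i,\bar e_j)=0$. Combining \eqref{eq:W2} with \eqref{eq:W1}, we obtain
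\begin{align}
(2\Box+K)\,h^A&=-(L_fh)^A,\label{eq:LA}\\
(2\Box+K)\,h^I&=h^I-(L_fh)^I.\label{eq:LI}
\end{align}
On $(0,2)$-forms, the curvature term is $R^E(e_i,\bar e_i)$, which is $\Ric$ on $\Lambda^{0,1}$ and $-\Ric$ on $\Lambda^{1,0}$. Hence, with $\Ric$ acting on the factor $E$,
\begin{align}
2\Box+K&=-\Delta_f+\tfrac12+2\,\Ric &&\text{on }\Lambda^{0,2}\otimes\Lambda^{0,1},\label{eq:topA}\\
\Box&=-D_i\nabla_{\bar i}+1-\Ric &&\text{on }\Lambda^{0,2}\otimes\Lambda^{1,0}.\label{eq:topI}
\end{align}
For \eqref{eq:topA} we also used \eqref{eq:W1} with three barred indices.

\subsection{Eigentensors with nonnegative eigenvalue are closed}

\begin{proposition}\label{prop:closed}
Let $h\in\cS$ be a symmetric $2$-tensor of weight $m$, with $L_fh=\lambda h$ and $\lambda\geq0$.
\begin{enumerate}
\item We have $\db h^A=0$.
\item If $m\geq0$, then also $\db^*h^A=0$ and $\db h^I=0$.
\end{enumerate}
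\end{proposition}

\begin{proof}
Let $\psi=\db h^A$. Applying $\db$ to \eqref{eq:LA} gives $(2\Box+K)\psi=-\lambda\psi$. By \eqref{eq:topA},
\[
0\geq-\lambda\|\psi\|^2=\|\nabla\psi\|^2+\big((\tfrac12+2\,\Ric)\psi,\psi\big).
\]
Since $\Ric>-\frac14g$, we get $\psi=0$.

Suppose that $m\geq0$. By \eqref{eq:LA}, $2(\Box h^A,h^A)=-(\lambda+m)\|h^A\|^2\leq0$, so $\db^*h^A=0$. Now let $\psi=\db h^I$. Applying $\db$ to \eqref{eq:LI} gives $2\Box\psi=(1-\lambda-m)\psi$. By \eqref{eq:topI},
\[
\tfrac12\|\psi\|^2\geq(\Box\psi,\psi)\geq\big((1-\Ric)\psi,\psi\big).
\]
Since $\Ric<\frac12g$ on the dense set $M\setminus\Sigma$, we get $\psi=0$.
\end{proof}

\section{Harmonic forms and nonnegative eigenvalues of $L_f$}\label{sec:harmonic}

\subsection{Harmonic forms}

Weighted de Rham cohomology is compared with ordinary cohomology in \cite{bue99,he26}. We need the injectivity half of a Dolbeault analogue, for which the circle action gives a direct proof.

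\begin{lemma}\label{lem:inject}
Let $\phi\in L^2_f$ be a smooth $E$-valued $(0,1)$-form with $\db^*\phi=0$. If $\phi=\db V$ for some smooth section $V$ of $E$, with no condition at infinity, then $\phi=0$.
\end{lemma}

\begin{proof}
The hypotheses pass to Fourier components, so we may assume that $KV=mV$. Then $(\nabla_Z-\nabla_{\bar Z})V=mV+\nabla^2f*V$, and $\nabla^2f$ is bounded. Moreover $\nabla_{\bar Z}V=\phi(\bar Z)$. Writing $\nabla f=2\bar Z+(Z-\bar Z)$, we find
\[
|\nabla_{\nabla f}V|\leq2|\nabla f|\,|\phi|+C|V| .
\]
By Lemma \ref{lem:hardy}, $V\in L^2_f$. Since $(\db(\chi_nV),\phi)=0$,
\[
(\chi_n\phi,\phi)=-(\db\chi_n\otimes V,\phi)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:harmonic}
A harmonic $(0,1)$-form in $\cS$ vanishes if it takes values in $\Lambda^{0,1}$. It is a constant multiple of $\Ric^I$ if it takes values in $\Lambda^{1,0}$.
\end{proposition}

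\begin{proof}
By Lemma \ref{lem:inject}, harmonic forms inject into $H^1(M,E)$. By Lemma \ref{lem:cohomology}, this group vanishes in the first case and has dimension at most one in the second. The form $\Ric^I$ is nonzero. It has weight $0$, so it is harmonic by \eqref{eq:id-ric} and \eqref{eq:LI}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
The divergence-free complex solutions of $L_fh=\lambda h$ in $H^1_f$ form a finite-dimensional subspace of $\cS$. It is invariant under the circle action and under conjugation. So it suffices to treat a solution $h$ of weight $m\leq0$. Its conjugate $\bar h$ is then a solution of weight $-m\geq0$.

\smallskip
\emph{Step 1: $h_{jk}=0$.} By Proposition \ref{prop:closed}, the form $(\bar h)^A$ is harmonic. By Proposition \ref{prop:harmonic}, it vanishes. Thus $h_{jk}=0$, and by \eqref{eq:div} the condition $\divf h=0$ becomes
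\begin{equation}\label{eq:gauge}
D_ih_{\bar ik}=0,\qquad D_ih_{\bar i\bar k}+D_{\bar i}h_{i\bar k}=0 .
\end{equation}

\smallskip
\emph{Step 2: $h_{\bar j\bar k}=0$.} Let $\beta=\db^*h^A$. This is a section of $\Lambda^{0,1}$, with
\[
\beta_{\bar k}=-D_ih_{\bar i\bar k}=D_{\bar i}h_{i\bar k}.
\]
By Proposition \ref{prop:closed}, $\db h^A=0$, so $\db\db^*h^A=\Box h^A$. By \eqref{eq:LA}, this reads
\[
\nabla_{\bar j}\beta_{\bar k}=-\tfrac12(\lambda+m)\,h_{\bar j\bar k}.
\]
The right-hand side is symmetric in $j$ and $k$. So $\beta$, now viewed as a scalar $(0,1)$-form, is $\db$-closed. It is also coclosed, because \eqref{eq:gauge} gives
\[
D_k\beta_{\bar k}=D_kD_{\bar i}h_{i\bar k}=D_{\bar i}D_kh_{\bar ki}=0 .
\]
The two derivatives may be exchanged here: against a test function $u$, both expressions integrate to $\int_Mh_{i\bar k}\,\nabla_{\bar i}\nabla_ku\dm$. By \eqref{eq:scalar}, $\beta=0$. Thus $h^A$ is harmonic, and it vanishes by Proposition \ref{prop:harmonic}.

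\smallskip
\emph{Step 3: the $J$-invariant part.} The conjugate of the equation $D_{\bar i}h_{i\bar k}=\beta_{\bar k}=0$ is $\db^*(\bar h)^I=0$. By Proposition \ref{prop:closed}, $\db(\bar h)^I=0$ as well. Proposition \ref{prop:harmonic} gives $(\bar h)^I=c\,\Ric^I$ for a constant $c$. All other components of $\bar h$ and of $\Ric$ vanish, so $\bar h=c\,\Ric$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The strict upper bound in \eqref{eq:ricci-bounds} cannot be dropped. The Fubini-Study metric on $\mathbb{CP}^2$ has $\Ric=\frac12g$ and satisfies the conclusions of Lemma \ref{lem:cohomology}, but it has neutral directions that come neither from scaling nor from diffeomorphisms \cite{kro20}.
\end{remark}

\subsection{The nonnegative eigenvalues of $L_f$}

\begin{proof}[Proof of Corollary \ref{cor:nine}]
Let $\lambda\geq0$. By Theorem \ref{thm:spectral} and the splitting in Section \ref{sec:setup}, the $\lambda$-eigenspace is spanned by $\Ric$, if $\lambda=1$, and by tensors $\cL_Yg$ with $Y=\divf h$ for a real $\lambda$-eigentensor $h$. By \eqref{eq:id-div}, $\Delta_fY=(\lambda-\frac12)Y$. Let $\beta$ be a nonzero Fourier component, of weight $m$, of the $(0,1)$-part of the $1$-form $Y$. By \eqref{eq:W1},
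\[
-2D_i\nabla_{\bar i}\beta=-(\lambda+m)\beta,
\]
so $m\leq-\lambda\leq0$.

If $m=0$, then $\lambda=0$ and $\beta$ is dual to a circle-invariant holomorphic vector field. By Hartogs' theorem, this vector field is linear.

If $m<0$, view $\beta$ as a scalar $(0,1)$-form, so that $2\Box\beta=(1-\lambda-m)\beta$ with $1-\lambda-m\geq1$. On scalar $(0,2)$-forms, Lemma \ref{lem:weitzenbock} gives $2\Box+K=1-\Delta_f$. Hence $\Delta_f\db\beta=\lambda\,\db\beta$, and $\db\beta$ is parallel. It vanishes, because $[\nabla_i,\nabla_{\bar i}]$ acts on $\Lambda^{0,2}$ by $\frac12\scal>0$. Thus $\beta=\db\bar u$, where the function $\bar u$ is a multiple of $\db^*\beta$. By \eqref{eq:W1}, $\Delta_f\bar u=(\lambda-1)\bar u$. As $u$ has weight $-m$, this gives $2\Box u=(1-\lambda+m)u$, with $1-\lambda+m<1$. Applying \eqref{eq:scalar} to $\db u$, we see that $u$ is holomorphic, and so $-m=1-\lambda$. Then $u$ is a homogeneous polynomial of degree $-\sqrt2\,m\in(0,\sqrt2\,]$. Therefore $u$ is linear, $\lambda=1-\frac1{\sqrt2}$, and $\beta+\bar\beta=2\,d\,\mathrm{Re}\,u$.

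Conversely, linear functions $u$ and vector fields $Y\in\mathfrak{gl}(2,\C)$ grow polynomially in $x$. By \eqref{eq:W1}, they satisfy $\Delta_fu=-\frac1{\sqrt2}u$ and $\Delta_fY=-\frac12Y$. They lie in $\cS$ by Lemma \ref{lem:regularity}, and they give eigentensors by \eqref{eq:id-lie} and \eqref{eq:id-grad}. It remains to count dimensions. A nonzero linear function has nonzero Hessian, as there are no parallel vector fields. A Killing field preserves $\scal$, hence $|z|$, so the Killing fields in $\mathfrak{gl}(2,\C)$ are exactly those in $\mathfrak u(2)$.
\end{proof}

\appendix

\section{The curvature and cohomology of the FIK shrinker}\label{app}

\subsection{The curvature and soliton computations}

\begin{proof}[Proof of Lemma \ref{lem:geometry}]
Let $\eta_1,\eta_2,\eta_3$ be the standard invariant coframe of the unit sphere, with $\eta_1$ dual to the Hopf field. The metric \eqref{eq:metric} is
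\[
g=\frac{dx^2}{\varphi}+4\varphi\,\eta_1^2+4x\,(\eta_2^2+\eta_3^2).
\]
Hence $\nabla f=\sqrt2\,\varphi\,\partial_x=\sqrt2\,\partial_t$, which is (1). With $x=r^2$ and $F=\varphi/x$, the metric becomes $4F^{-1}dr^2+4r^2(F\eta_1^2+\eta_2^2+\eta_3^2)$. Here $F$ is a polynomial in $r^{-2}$ with positive constant term. So $g$ is asymptotic to a cone with all derivatives, which gives (3).

The volume form is a constant multiple of $x\varphi e^{-2t}$ times the Euclidean one, so the Ricci form is $\sqrt{-1}\,\partial\db\big(2t-\log(x\varphi)\big)$. Equation \eqref{eq:soliton} thus amounts to the identity $2-\varphi'-\varphi/x+\sqrt2\,\varphi=x$, which our $\varphi$ satisfies. Finally,
\[
\partial\db f=\sqrt2\,\varphi\,\partial\db t+\sqrt2\,\varphi\varphi'\,\partial t\wedge\db t .
\]
Comparing with \eqref{eq:metric}, the eigenvalues of $\nabla^2f=\frac12g-\Ric$ are
\[
\frac{\varphi'}{\sqrt2}=\frac12+\frac{c_0}{2x^2},\qquad\frac{\varphi}{\sqrt2\,x}=\frac12-\frac{c_0}{\sqrt2\,x}-\frac{c_0}{2x^2}.
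\]
This is (2).
\end{proof}

\subsection{The cohomology computation}

\begin{proof}[Proof of Lemma \ref{lem:cohomology}]
The surface $M$ is the total space of the line bundle $\cO(-1)$ over $\mathbb{CP}^1$. Let $\cO_M(k)$ be the pullback of $\cO(k)$ to $M$. The differential of the projection and its dual give exact sequences
\[
0\to\cO_M(-1)\to T^{1,0}M\to\cO_M(2)\to0,\qquad0\to\cO_M(-2)\to\Lambda^{1,0}\to\cO_M(1)\to0 .
\]
So it suffices to show that $H^1(M,\cO_M(k))$ vanishes for $k\geq-1$ and has dimension at most one for $k=-2$.

Cover $M$ by two charts $U,U'\cong\C^2$, with coordinates $(a,b)=(z_1,z_2/z_1)$ and $(a',b')=(ab,1/b)$. These charts and their intersection $\C\times\C^*$ are Stein. By the theorems of Dolbeault and Leray,
\[
H^1(M,\cO_M(k))=\cO(U\cap U')\big/\big(\cO(U)+b^k\cO(U')\big).
\]
By Laurent expansion in $b$, each element of $\cO(U\cap U')$ is congruent modulo $\cO(U)$ to
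\[
b^{-1}G(a,b^{-1})=b^k\cdot(b')^{k+1}G(a'b',b')
\]
for some entire function $G$ on $\C^2$. This lies in $b^k\cO(U')$ if $k\geq-1$, and also if $k=-2$ and $G(0,0)=0$.
\end{proof}

\begin{thebibliography}{DWW07}

\bibitem[Bue99]{bue99} E. Bueler, \emph{The heat kernel weighted Hodge Laplacian on noncompact manifolds}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem[CHI04]{chi04} H.-D. Cao, R. Hamilton and T. Ilmanen, \emph{Gaussian densities and stability for some Ricci solitons}, arXiv:math/0404165.

\bibitem[CZ12]{cz12} H.-D. Cao and M. Zhu, \emph{On second variation of Perelman's Ricci shrinker entropy}, Math. Ann. 353 (2012).

\bibitem[CZ24]{cz24} H.-D. Cao and M. Zhu, \emph{Linear stability of compact shrinking Ricci solitons}, Math. Ann. (2024), arXiv:2304.01453.

\bibitem[CM25]{cm25} T. H. Colding and W. P. Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. (2025).

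\bibitem[DWW07]{dww07} X. Dai, X. Wang and G. Wei, \emph{On the variational stability of K\"ahler-Einstein metrics}, Comm. Anal. Geom. 15 (2007).

\bibitem[FIK03]{fik} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler-Ricci solitons}, J. Differential Geom. 65 (2003).

\bibitem[Fut88]{fut88} A. Futaki, \emph{K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.

\bibitem[HM11]{hm11} S. Hall and T. Murphy, \emph{On the linear stability of K\"ahler-Ricci solitons}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem[HM13]{hm13} S. Hall and T. Murphy, \emph{Variation of complex structures and the stability of K\"ahler-Ricci solitons}, Pacific J. Math. 265 (2013).

\bibitem[HZ26]{hz26} M. Hallgren and J. Zhang, \emph{Singular K\"ahler-Ricci shrinkers and polarized Fano fibrations}, arXiv:2605.25213.

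\bibitem[Ham82]{ham82} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).

\bibitem[He26]{he26} F. He, \emph{Topology of gradient Ricci shrinkers via weighted $L^2$ cohomology}, arXiv:2605.04476.

\bibitem[KO26]{ko26} D. Kim and T. Ozuch, \emph{Blowdowns along Ricci flow in dimension four}, arXiv:2611.00139.

\bibitem[Koi83]{koi83} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983).

\bibitem[Kr\"o20]{kro20} K. Kr\"oncke, \emph{Stability of Einstein metrics under Ricci flow}, Comm. Anal. Geom. 28 (2020).

\bibitem[LT26]{lt26} L. Lavoyer and A. Thompson, \emph{Linear stability of steady and expanding K\"ahler-Ricci solitons}, arXiv:2609.21472.

\bibitem[M\'ax14]{max14} D. M\'aximo, \emph{On the blow-up of four-dimensional Ricci flow singularities}, J. Reine Angew. Math. 692 (2014).

\bibitem[NO25a]{no25a} K. Naff and T. Ozuch, \emph{Linear stability of the blowdown Ricci shrinker in 4D}, arXiv:2509.05470.

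\bibitem[NO25b]{no25b} K. Naff and T. Ozuch, \emph{Linear stability and instability of K\"ahler Ricci solitons}, arXiv:2511.15885.

\bibitem[Pal14]{pali} N. Pali, \emph{The Soliton-Ricci flow with variable volume forms}, arXiv:1406.0806.

\bibitem[Per02]{per02} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[TZ08]{tz08} G. Tian and X. Zhu, \emph{Perelman's $W$-functional and stability of K\"ahler-Ricci flow}, arXiv:0801.3504.

\end{thebibliography}

\end{document}
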